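\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\KL}[2]{\mathcal{D}(#1\,\|\,#2)}
\newcommand{\TV}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title{Log-Concave Polynomials and the Coupon Collector:\\ The Sharp Mixing Time of the Down-Up Walk}
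\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case mixing time of the down-up walk on $d$-homogeneous strongly log-concave distributions: it is $2d\log d+O(d)$, with matching upper and lower bounds. The walk can therefore need twice as long as it takes to replace every element of its starting set. We also find the dependence on the accuracy $\eps$, up to an additive $O(d\log\log(1/\eps))$. For bases of matroids with arbitrary external fields, the random cluster model with $0<q\le 1$, and determinantal distributions, we prove the smaller bound $(1+o(1))\,d\log d$, whose constant is again optimal. None of the upper bounds depends on the size of the ground set or on the starting state.

The upper bounds follow the relative entropy of the walk inside the link of the elements it has not yet touched. The lower bound comes from a distribution in which rare elements, while they disappear, cause slightly less rare elements to take their place.
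\end{abstract}

\section{Introduction}

Let $d\ge 2$, and let $\mu$ be a probability distribution on the $d$-element subsets of $[n]=\{1,\dots,n\}$, with generating polynomial
\[ g_\mu(x)=\sum_{B}\mu(B)\prod_{i\in B}x_i. \]
Following Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV}, we call $\mu$ \emph{$d$-homogeneous strongly log-concave} if $g_\mu$ and all of its nonzero iterated partial derivatives are log-concave at the all-ones vector $\bone$. The basic example is the uniform distribution on the bases of a matroid of rank $d$.

The \emph{down-up walk} moves on $\supp(\mu)$. From a set $B$ it drops a uniformly random element $i\in B$, and then inserts an element $j$ with probability proportional to $\mu(B-i+j)$. Write $P$ for its transition matrix. The mixing time from a state $\tau$ is
\[ t_\tau(\eps)=\min\{t\ge 0: \TV{P^t(\tau,\cdot)-\mu}\le\eps\}, \]
where $\TV{\cdot}$ is half of the $\ell_1$ norm.

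The main theorem of \cite{ALOV} gives $t_\tau(\eps)\le d\log(1/(\eps\mu(\tau)))$. Cryan, Guo and Mousa \cite{CGM} reduced the dependence on $\mu(\tau)$ to a double logarithm. Anari, Liu, Oveis Gharan, Vinzant and Vuong \cite{ALOVV} removed it, proving $t_\tau(\eps)=O(d\log(d/\eps))$. Tracking the constants in their argument gives $3d\log(d/\eps)+O(d)$. In the other direction, the coupon collector needs about $d\log(d/\eps)$ steps to drop every element of $\tau$. We show that the truth is strictly between these two bounds.

Let $T(d,\eps)$ be the supremum of $t_\tau(\eps)$ over all $n$, all $d$-homogeneous strongly log-concave $\mu$, and all $\tau\in\supp(\mu)$. Throughout, we write
\[ \rho=1-\frac1d,\qquad \kappa=\frac{1}{\log(1/\rho)}\in[d-1,d]. \]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $d\ge 2$ and $0<\eps\le 1/4$,
\[
\kappa\Big(\log\frac{d^2}{\eps}-\log\log\frac1\eps-C\Big)\ \le\ T(d,\eps)\ \le\ \kappa\Big(\log\frac{d^2}{\eps}+\frac72\log\log\frac1\eps+C\Big).
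\]
In particular, for every fixed $\eps\in(0,1/4]$,
\[ T(d,\eps)=2d\log d+O(d). \]
\end{theorem}

For fixed $\eps$ and large $d$, the lower bound is attained on a ground set of at most $3d$ elements, by a distribution that gives positive mass to every $d$-subset. The term $\log\log(1/\eps)$ cannot be dropped from the upper bound: for each fixed $d$, its coefficient must be at least $1/2$ (Proposition~\ref{prop:loglog}). We do not determine the best coefficient.

\subsection{Matroids, Random Clusters and Determinants}

For the distributions that motivated \cite{ALOV}, the coupon collector does give the right leading term. The reason is the following property, introduced in \cite{ALOVV}.

\begin{definition}
Let $\alpha\ge1$. The distribution $\mu$ has the \emph{$\alpha$-exchange property} if for all $B,B'\in\supp(\mu)$ and $u\in B\setminus B'$ there is $j\in B'\setminus B$ with
\[ \mu(B)\mu(B')\le\alpha\,\mu(B-u+j)\,\mu(B'-j+u). \]
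\end{definition}

\begin{theorem}\label{thm:exchange}
There is an absolute constant $C$ with the following property. If $\mu$ is $d$-homogeneous, strongly log-concave, and has the $\alpha$-exchange property, then for all $\tau\in\supp(\mu)$ and $0<\eps\le1/4$,
\[
t_\tau(\eps)\le\kappa\Big(\log\frac d\eps+\log\log(3d)+\log\log(3\alpha d)+\frac72\log\log\frac1\eps+C\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:apps}
Let $\lambda\in\R_{>0}^n$, write $\lambda^B=\prod_{i\in B}\lambda_i$, and let $\mu$ be one of the following distributions on $d$-subsets:
\begin{enumerate}
\item $\mu(B)\propto\lambda^B$ on the bases of a matroid of rank $d$;
\item $\mu(B)\propto q^{-\rank(B)}\lambda^B$, for the rank function of a matroid and $0<q\le1$;
\item $\mu(B)\propto\det(L_B)^\beta$, for a positive semidefinite matrix $L$ and $0<\beta\le1$.
\end{enumerate}
Then, from every starting state and for $0<\eps\le 1/4$,
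\[ t_\tau(\eps)\le d\log(d/\eps)+O(d\log\log(d/\eps)). \]
\end{corollary}

\begin{proof}
All three families are strongly log-concave \cite{ALOV,BH}. The first has the $1$-exchange property by symmetric basis exchange \cite{Bru}. So does the second, because a matroid rank function restricted to the sets of one size is M-concave \cite{Mur}. A $d$-homogeneous distribution with a real stable generating polynomial has the $d^2$-exchange property \cite{ALOVV}. This covers the third family for $\beta=1$, and raising the exchange inequality to the power $\beta$ covers the rest. Now apply Theorem~\ref{thm:exchange}.
\end{proof}

Partition matroids need at least $\kappa\log(d/(2\eps))$ steps (Lemma~\ref{lem:partition}), so the leading term in Corollary~\ref{cor:apps} is optimal. We do not know whether the bound for matroids can be improved to $d\log d+O(d)$ for fixed $\eps$.

\subsection{Related Works}

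The spectral gap $1/d$ was proved in \cite{ALOV}, using the analysis of high-dimensional walks by Kaufman and Oppenheim \cite{KO}. Strongly log-concave homogeneous polynomials are the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}.

Cryan, Guo and Mousa \cite{CGM} proved that one step of the walk contracts relative entropy by the factor $\rho$. This gives
\[ t_\tau(\eps)\le d\Big(\log\log\frac1{\mu(\tau)}+\log\frac1{2\eps^2}\Big). \]
For fixed $\eps$ and the uniform distribution on the bases of a matroid, the right side is at most $d\log d+d\log\log n+O(d)$. Hence the leading constant in Corollary~\ref{cor:apps} was already known when $\log(1/\mu(\tau))\le d^{1+o(1)}$. The new point there is that the ground set and the weights are unrestricted. Ercan \cite{Erc} recently extended the entropy contraction to matrix-valued functions and derived sharp functional inequalities for matroid basis graphs.

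The closest earlier work is \cite{ALOVV}, and we take from it the idea of marking the elements that have been replaced. That paper waits until all elements are marked, shows that the density of the walk is then at most $2^{O(d^2)}$, and applies \cite{CGM}. The two phases cost $d\log d$ and $2d\log d$ steps. To our knowledge, no lower bound with a leading constant larger than $1$ was known.

\subsection{Techniques}

For the upper bound, we let the two phases of \cite{ALOVV} run at the same time. Let $U_t$ be the set of starting elements not yet dropped. We compare the rest of the current state with $\mu$ conditioned on containing $U_t$, and call the expected relative entropy $H_t$. Each step contracts $H_t$ by $\rho$, and each element that leaves $U_t$ adds an \emph{unpinning cost} of at most $d$. This already gives $H_t=O(t\,d\rho^t)$.

To reach $H_t=O(d^2\rho^t)$, we show that the unpinning cost can be of order $d$ only when the relative entropy is of order $d^2$. The proof keeps a remainder term that is discarded in \cite{CGM}. To get the right dependence on $\eps$, we avoid the square root in Pinsker's inequality by using the entropy contraction and the spectral gap together.

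The lower bound is modelled on the following picture. There are about $\log d$ types of rare elements, and a set with $x_k$ elements of type $k$ has weight roughly $\exp(-\max_k r_kx_k)$. A type that does not attain the maximum can be inserted for free. So before one type dies out, a type with a smaller $r_k$ catches up with it and takes over the maximum. The maximum starts at order $d^2$ and shrinks only by the factor $\rho$ per step, so it lasts for $2d\log d$ steps. This weight is not strongly log-concave, and we must smooth it. We do so at a total cost of only a constant factor in the maximum.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:unpin} bounds the unpinning cost, and Section~\ref{sec:tv} converts relative entropy into total variation distance. In Section~\ref{sec:upper} we prove Theorem~\ref{thm:exchange} and the upper bound of Theorem~\ref{thm:main}. Section~\ref{sec:lower} contains the lower bounds.

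\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. We write $S+i$ and $S-i$ for $S\cup\{i\}$ and $S\setminus\{i\}$. Constants hidden in $O(\cdot)$ are absolute unless stated otherwise.

\subsection{Relative Entropy}

The relative entropy is $\KL{\nu}{\mu}=\E_\nu\log(\nu/\mu)$. It is convex in $\nu$, satisfies the chain rule, and does not increase when the same Markov kernel is applied to both arguments. We also use the variational formula
\begin{equation}\label{eq:gibbs}
\log\E_\mu e^{f}=\max_\nu\big(\E_\nu f-\KL{\nu}{\mu}\big).
\end{equation}

\subsection{Links and Log-Concave Polynomials}

Let $m(S)=\Pr_{B\sim\mu}[S\subseteq B]$, and call $S$ a \emph{face} if $m(S)>0$. The \emph{link} $\mu^S$ of a face is the law of $B\setminus S$ given $S\subseteq B$. We write $\mu^u$ for $\mu^{\{u\}}$. Links inherit strong log-concavity and the $\alpha$-exchange property.

Let $\mu_k(S)=m(S)/\binom dk$ be the law of a uniformly random $k$-subset of $B\sim\mu$. If the elements of $B$ are revealed in uniformly random order and the set revealed so far is $S$, then the next element has law
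\[ \pi_S(j)=\frac{m(S+j)}{(d-|S|)\,m(S)}\quad (j\notin S),\qquad \pi_S(j)=0\quad(j\in S). \]

A nonzero homogeneous polynomial with nonnegative coefficients is log-concave at $\bone$ if and only if its Hessian there has at most one positive eigenvalue \cite{ALOV}. We use this in the following form.

\begin{lemma}\label{lem:gram}
Let $\mu$ be $d$-homogeneous and strongly log-concave, and let $S$ be a face with $|S|\le d-2$. There are Euclidean unit vectors $v^S_i$, for $i\in\supp(\pi_S)$, such that
\[ \pi_{S+i}(j)=\big(1-\langle v^S_i,v^S_j\rangle\big)\,\pi_S(j)\qquad\text{for all } i,j\in\supp(\pi_S). \]
\end{lemma}

\begin{proof}
Write $\pi=\pi_S$ and $A(i,j)=\pi(i)\pi_{S+i}(j)$. The matrix $A$ is a positive multiple of the Hessian at $\bone$ of $(\prod_{l\in S}\partial_l)g_\mu$, restricted to $\supp(\pi)$. So it is symmetric, has zero diagonal, and has at most one positive eigenvalue. Also $A\bone=\pi$.

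If $\langle\pi,x\rangle=0$, then $x^\intercal Ax\le0$, since otherwise $A$ would be positive definite on the span of $x$ and $\bone$. Applying this to $x-\langle\pi,x\rangle\bone$ gives $A\preccurlyeq\pi\pi^\intercal$. Thus the matrix with entries $1-A(i,j)/(\pi(i)\pi(j))$ is positive semidefinite with unit diagonal. It is therefore a Gram matrix of unit vectors.
\end{proof}

To construct examples, we use the full-support case of the local criterion in \cite{ALOV}.

\begin{theorem}[\cite{ALOV}]\label{thm:criterion}
Suppose that $\mu(B)>0$ for every $d$-subset $B$ of $[n]$. Suppose also that for every $S$ of size $d-2$, the matrix indexed by $[n]\setminus S$ with zero diagonal and off-diagonal entries $\mu(S+i+j)$ has at most one positive eigenvalue. Then $\mu$ is strongly log-concave.
\end{theorem}

\subsection{The Down-Up Walk}

Let $D$ be the kernel that drops a uniformly random element. Let $Q$ be the kernel that adds an element $j\sim\pi_S$ to a face $S$ of size $d-1$. Then $P=DQ$, $\mu D=\mu_{d-1}$ and $\mu_{d-1}Q=\mu$. As operators on functions, $D$ and $Q$ are adjoint with respect to $\mu$ and $\mu_{d-1}$.

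\begin{theorem}[\cite{ALOV}]\label{thm:gap}
If $\mu$ is $d$-homogeneous and strongly log-concave, then the eigenvalues of $P$ on functions of mean zero lie in $[0,\rho]$.
\end{theorem}

The next fact holds for every $\mu$. An element that is dropped and immediately reinserted counts as dropped.

\begin{fact}\label{fact:survive}
Fix $M\ge1$ elements of the current state. Let $Z_t$ be the number of them that are never dropped in the next $t$ steps, and put $z=M\rho^t$.
\begin{enumerate}
\item We have $\E Z_t=z$, $\E Z_t^2\le z+z^2$ and $\Pr[Z_t>0]\ge z/(1+z)$.
\item If $\Delta$ is an integer with $\rho^\Delta\ge1/4$ and $\delta>0$, then
\[ \Pr\big[Z_t<(1-\delta)M\rho^t\text{ for some }t\le\Delta\big]\le\frac{4}{\delta^2M}. \]
\end{enumerate}
\end{fact}

\begin{proof}
Two given elements both survive with probability $(1-2/d)^t\le\rho^{2t}$. This and the Cauchy--Schwarz inequality give the first part. The process $\rho^{-t}Z_t$ is a martingale, and its variance at time $\Delta$ is at most $M\rho^{-\Delta}\le4M$. Kolmogorov's maximal inequality gives the second part.
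\end{proof}

\section{The Cost of Unpinning an Element}\label{sec:unpin}

In this section $\mu$ is $d$-homogeneous and strongly log-concave, and $d=1$ is allowed.

Let $\nu$ be a distribution on faces of size $k\ge1$. Draw a set from $\nu$, list it in uniformly random order as $y_1,\dots,y_k$, and put $S_i=\{y_1,\dots,y_i\}$. The law of $y_{i+1}$ given $y_1,\dots,y_i$ depends only on $S_i$, and we denote it by $\nu_{S_i}$. Define
\[
e_i=\E\,\KL{\nu_{S_i}}{\pi_{S_i}}\quad(0\le i<k),\qquad
b_i=\E\Big\lVert\sum_j\nu_{S_i}(j)\,v^{S_i}_j\Big\rVert\quad(0\le i\le\min\{k-1,d-2\}).
\]
Then $0\le b_i\le1$, and the chain rule gives $\KL{\nu}{\mu_k}=e_0+\dots+e_{k-1}$.

The monotonicity of the $e_i$ is the core of \cite{CGM}; see also \cite{Erc}, where the differences $e_{i+1}-e_i$ are studied as a convexity defect. We repeat the argument and keep its remainder.

\begin{lemma}\label{lem:increments}
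For $0\le i\le k-2$ we have $e_{i+1}-e_i\ge b_i^2$. Consequently,
\begin{equation}\label{eq:weighted}
\sum_{i=0}^{k-2}(k-1-i)\,b_i^2\le\KL{\nu}{\mu_k}
\end{equation}
and
\begin{equation}\label{eq:cgm}
\KL{\nu D}{\mu_{k-1}}\le\Big(1-\frac1k\Big)\KL{\nu}{\mu_k}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $S_i=S$, and let $p$ be the joint law of $(y_{i+1},y_{i+2})$. By exchangeability, both marginals of $p$ equal $\nu_S$. Put $\bar v=\sum_j\nu_S(j)v_j^S$. By Lemma~\ref{lem:gram}, the conditional contribution to $e_{i+1}-e_i$ is
\[
\E_{(a,b)\sim p}\Big[\log\frac{p(a,b)}{\nu_S(a)\pi_{S+a}(b)}-\log\frac{\nu_S(b)}{\pi_S(b)}\Big]
=\E_{(a,b)\sim p}\log\frac{p(a,b)}{\nu_S(a)\nu_S(b)\,(1-\langle v^S_a,v^S_b\rangle)}.
\]
The denominators on the right are nonnegative and sum to $1-\lVert\bar v\rVert^2$. By Jensen's inequality, the expression is at least $-\log(1-\lVert\bar v\rVert^2)\ge\lVert\bar v\rVert^2$. Averaging over $S$ proves the first claim.

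Summing this claim and using $e_0\ge0$ gives \eqref{eq:weighted}. The left side of \eqref{eq:cgm} is $e_0+\dots+e_{k-2}$, so \eqref{eq:cgm} follows because the $e_i$ are nondecreasing.
\end{proof}

Now let $\{u\}$ be a face, and let $\nu$ be a distribution on $\supp(\mu^u)$. Define the \emph{unpinning cost}
\[ R=\E_{X\sim\nu}\log\frac{\mu^u(X)}{\mu_{d-1}(X)}. \]
If $X\sim\nu$ and the walk drops $u$ from $X+u$, then its next state has law $\nu Q$, and
\begin{equation}\label{eq:unpin}
\KL{\nu Q}{\mu}\le\KL{\nu}{\mu_{d-1}}=\KL{\nu}{\mu^u}+R.
\end{equation}

\begin{lemma}\label{lem:cost}
The unpinning cost satisfies the following bounds.
\begin{enumerate}
\item $R\le d$.
\item $R\le\theta\,\KL{\nu}{\mu^u}+5\sqrt{d/\theta}$ for every $0<\theta\le1$.
\item If $\mu$ has the $\alpha$-exchange property, then $R\le\log(\alpha d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d=1$, then $R=0$, so assume $d\ge2$. Use the notation above with $k=d-1$. Revealing the elements of $X$ one at a time, under $\mu^u$ and under $\mu_{d-1}$, gives
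\[
\frac{\mu^u(X)}{\mu_{d-1}(X)}=\prod_{i=0}^{d-2}\frac{\pi_{S_i+u}(y_{i+1})}{\pi_{S_i}(y_{i+1})}=\prod_{i=0}^{d-2}\big(1-\langle v_u^{S_i},v^{S_i}_{y_{i+1}}\rangle\big).
\]
Each factor is at most $2$, which proves the first part.

For the second part, take logarithms, use $\log(1-x)\le-x$, and average over $y_{i+1}$ given $S_i$. As $v_u^{S_i}$ is a unit vector, we get $R\le\sum_{i=0}^{d-2}b_i$. For $b\in[0,1]$ and $j\ge1$,
\[ b\le\frac\theta2\,jb^2+\min\Big\{1,\frac1{2\theta j}\Big\}\le\frac\theta2\,jb^2+\frac1{\sqrt{2\theta j}}. \]
Apply this to $b_i$ with $j=d-2-i$ for $i<d-2$, and use $b_{d-2}\le1$. By \eqref{eq:weighted} and the equality in \eqref{eq:unpin},
\[ R\le1+\frac\theta2\big(\KL{\nu}{\mu^u}+R\big)+\sqrt{2d/\theta}. \]
Since $1-\theta/2\ge1/2$ and $2+2\sqrt2<5$, the second part follows.

For the third part, fix $X\in\supp(\mu^u)$. For each $B'\in\supp(\mu)$ with $u\notin B'$, the exchange property gives
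\[ \mu(X+u)\mu(B')\le\alpha\sum_{j\in B'\setminus X}\mu(X+j)\,\mu(B'-j+u). \]
For fixed $j$, the sets $B'-j+u$ are distinct and contain $u$. Sum over $B'$, and add $\mu(X+u)\,m(\{u\})$ to both sides to account for the sets $B'$ that contain $u$. We obtain $\mu(X+u)\le\alpha\,m(X)\,m(\{u\})$, which says that $\mu^u(X)\le\alpha d\,\mu_{d-1}(X)$.
\end{proof}

\section{From Relative Entropy to Total Variation}\label{sec:tv}

Combining \eqref{eq:cgm} with Pinsker's inequality shows that total variation distance decays like $\rho^{t/2}$. Here we obtain the rate $\rho^t$, up to a polynomial factor.

\begin{proposition}\label{prop:tv}
Let $\mu$ be $d$-homogeneous and strongly log-concave, with $d\ge2$. For every distribution $\nu$ on $\supp(\mu)$ and every integer $t\ge0$,
\[ \TV{\nu P^t-\mu}\le4\Big(1+\frac t{d-1}\Big)^{3/2}\rho^t\,\big(1+\KL{\nu}{\mu}\big). \]
\end{proposition}

\begin{proof}
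Let $w_0$ be the indicator of an event minus its probability under $\mu$, and let $w_i=\rho^{-i}P^iw_0$. Then $\E_\mu w_i=0$, and $\E_\mu w_i^2\le1$ by Theorem~\ref{thm:gap}. Put
\[
\sigma=1+\frac t{d-1},\qquad\lambda=\frac1{4\sigma^{3/2}},\qquad
\Lambda_i=\log\E_\mu e^{\lambda w_i},\qquad\Lambda_i'=\log\E_\mu e^{\lambda w_i/2}.
\]
By Jensen's inequality, $0\le2\Lambda_i'\le\Lambda_i$. It suffices to prove $\Lambda_t\le1$, because \eqref{eq:gibbs} then gives
\[ \E_\nu P^tw_0=\rho^t\,\E_\nu w_t\le\rho^t\lambda^{-1}\big(1+\KL{\nu}{\mu}\big). \]

We begin with the standard dual form of entropy contraction (compare \cite{CC}). For any function $h$ on faces of size $d-1$ and any distribution $\xi$ on $\supp(\mu)$, \eqref{eq:gibbs} and \eqref{eq:cgm} give
\[ \E_\xi Dh=\E_{\xi D}h\le\rho\,\KL{\xi}{\mu}+\log\E_{\mu_{d-1}}e^h. \]
A second application of \eqref{eq:gibbs} yields $\log\E_\mu e^{Dh/\rho}\le\rho^{-1}\log\E_{\mu_{d-1}}e^h$.

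Take $h=\lambda Qw_i$, so that $Dh/\rho=\lambda w_{i+1}$, and let $f=e^{\lambda w_i/2}$. Jensen's inequality gives $e^h\le(Qf)^2$. By Theorem~\ref{thm:gap},
\[ \E_{\mu_{d-1}}(Qf)^2=\E_\mu[f\cdot Pf]\le\rho\,\E_\mu f^2+\frac1d(\E_\mu f)^2. \]
Writing $x=\Lambda_i-2\Lambda_i'\in[0,\Lambda_i]$, we conclude that
\begin{align}
\Lambda_{i+1}&\le\frac1\rho\Big[\Lambda_i+\log\Big(1-\frac{1-e^{-x}}d\Big)\Big]
\le\frac1\rho\Big[\Lambda_i-\frac{x-x^2/2}d\Big]\notag\\
&\le\Lambda_i+\frac1{d-1}\Big(2\Lambda_i'+\frac{\Lambda_i^2}2\Big).\label{eq:Lambda}
\end{align}

Next we bound $\Lambda_i'$. For all real $y$ we have $e^y-1-y\le y(e^y-1)$. Hence, by Cauchy--Schwarz and $\E_\mu f\ge1$,
\[
2\Lambda_i'\le2\,\E_\mu(f-1)\le\lambda\,\E_\mu[w_i(f-1)]\le\lambda\sqrt{\E_\mu(f-1)^2}\le\lambda\sqrt{e^{\Lambda_i}-1}.
\]
When $\Lambda_i\le1$, this is at most $\lambda\sqrt{2\Lambda_i}$.

We now show by induction that $\Lambda_i\le(1+\frac i{d-1})/(2\sigma^2)$ for $0\le i\le t$. For $i=0$, Hoeffding's lemma gives $\Lambda_0\le\lambda^2/8$. If the claim holds for some $i<t$, then $\Lambda_i\le1/(2\sigma)$, and so
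\[ 2\Lambda_i'+\frac{\Lambda_i^2}2\le\frac1{4\sigma^2}+\frac1{8\sigma^2}\le\frac1{2\sigma^2}. \]
By \eqref{eq:Lambda}, the claim holds for $i+1$. Thus $\Lambda_t\le1/(2\sigma)\le1$.
\end{proof}

\section{Upper Bounds on the Mixing Time}\label{sec:upper}

Fix a $d$-homogeneous strongly log-concave $\mu$, and let $B_0=\tau,B_1,B_2,\dots$ be the walk. Let $U_t$ be the set of elements of $\tau$ that are never dropped in the first $t$ steps, and let $X_t=B_t\setminus U_t$. For each possible value $U$ of $U_t$, let $\nu_{t,U}$ be the law of $X_t$ given $U_t=U$. It is supported in $\supp(\mu^U)$. Define
\[ h_t(U)=\KL{\nu_{t,U}}{\mu^U},\qquad H_t=\E\,h_t(U_t). \]
Note that $H_0=0$. For $u\in U$, let $R_t(U,u)$ be the unpinning cost of $u$ for the distribution $\nu_{t,U}$, computed in the link $\mu^{U-u}$. This link has degree at most $d$, so all bounds of Lemma~\ref{lem:cost} apply to $R_t(U,u)$ as stated.

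\subsection{Entropy in the Link of the Untouched Elements}

\begin{lemma}\label{lem:recursion}
For every $t\ge0$,
\[ H_{t+1}\le\rho H_t+\frac1d\,\E\sum_{u\in U_t}R_t(U_t,u). \]
\end{lemma}

\begin{proof}
Condition on $U_t=U$, and let $k=d-|U|$. Then $U_{t+1}$ is independent of $X_t$.

With probability $k/d$ we have $U_{t+1}=U$. In this case $X_t$ takes one step of the down-up walk for $\mu^U$. By \eqref{eq:cgm}, the relative entropy of $X_{t+1}$ with respect to $\mu^U$ is at most $(1-1/k)h_t(U)$.

For each $u\in U$, with probability $1/d$ we have $U_{t+1}=U-u$. In this case $X_{t+1}$ is obtained from $X_t$ by the up step of $\mu^{U-u}$. By \eqref{eq:unpin},
\begin{equation}\label{eq:release}
\KL{\mathrm{law}(X_{t+1}\mid U_t=U,\ U_{t+1}=U-u)}{\mu^{U-u}}\le h_t(U)+R_t(U,u).
\end{equation}

For $k\ge1$, the total coefficient of $h_t(U)$ is $(k-1)/d+(d-k)/d=\rho$. For $k=0$ we have $h_t(U)=0$. Finally, by convexity, forgetting $U_t$ and conditioning only on $U_{t+1}$ cannot increase the expected relative entropy.
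\end{proof}

In particular, if all the costs $R_t(U,u)$ are at most $\Gamma$, then $\E|U_t|=d\rho^t$ gives
\begin{equation}\label{eq:crude}
H_{t+1}\le\rho H_t+\Gamma\rho^t.
\end{equation}
With $\Gamma=d$, this recursion alone would lose $d\log\log d$ steps. The next proposition avoids the loss.

\begin{proposition}\label{prop:entropy}
If $t_0=\lceil2\kappa\log d\rceil$, then $H_{t_0}=O(1)$.
\end{proposition}

\begin{proof}
Let $t<t_0$, so that $\rho^t\ge d^{-2}$, and put $\gamma=\rho^{t/4}$. For nonempty $U$, apply the second part of Lemma~\ref{lem:cost} with $\theta=\gamma/|U|$. This gives
\[ \sum_{u\in U}R_t(U,u)\le\gamma\,h_t(U)+5\sqrt{d/\gamma}\;|U|^{3/2}. \]
With $z=d\rho^t$, Fact~\ref{fact:survive} and Cauchy--Schwarz give $\E|U_t|^{3/2}\le\sqrt{z(z+z^2)}\le z+z^{3/2}$. Therefore, by Lemma~\ref{lem:recursion}, the quantity $G_t=\rho^{-t}H_t$ satisfies
\begin{align*}
G_{t+1}&\le\Big(1+\frac{\rho^{t/4}}{d-1}\Big)G_t+\frac{5\rho^{-t/8}}{d-1}\big(d^{3/2}+d^2\rho^{t/2}\big)\\
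&\le\Big(1+\frac{\rho^{t/4}}{d-1}\Big)G_t+\frac{10d^2}{d-1}\,\rho^{t/8}.
\end{align*}
The last step uses $d^{-1/2}\le\rho^{t/4}$. For $0<c\le1$ we have $\sum_{t\ge0}\rho^{ct}\le d/c$. Since $G_0=0$ and $d/(d-1)\le2$, it follows that $G_{t_0}\le160e^8d^2$. Now use $\rho^{t_0}\le d^{-2}$.
\end{proof}

\subsection{Proofs of the Upper Bounds}

\begin{proposition}\label{prop:finish}
Let $\Gamma,A\ge1$. Suppose that $R_t(U,u)\le\Gamma$ for all $t,U,u$, and that $t_0$ satisfies $d\Gamma\rho^{t_0}\le1$ and $H_{t_0}\le A$. Then for every integer $s\ge0$,
\[ \TV{P^{t_0+s}(\tau,\cdot)-\mu}\le21A\Big(1+\frac s{d-1}\Big)^{7/2}\rho^s. \]
Consequently, for $0<\eps\le1/4$ and a constant $C_A$ depending only on $A$,
\[ t_\tau(\eps)\le t_0+\kappa\Big(\log\frac1\eps+\frac72\log\log\frac1\eps+C_A\Big). \]
\end{proposition}

\begin{proof}
Put $\sigma=1+s/(d-1)$. Iterating \eqref{eq:crude} gives
\[ H_{t_0+j}\le\Big(A+\frac j{d-1}\Big)\rho^j\le A\sigma\rho^j\qquad(0\le j\le s). \]
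We split the law of $B_{t_0+s}$ according to the time at which $U_t$ becomes empty. By convexity, the total variation distance is at most the sum, over the resulting events, of the probability of the event times the conditional distance.

On the event $U_{t_0}=\emptyset$, apply Proposition~\ref{prop:tv} to the conditional law of $B_{t_0}$. This event contributes at most $4\sigma^{3/2}\rho^s(1+H_{t_0})\le8A\sigma^{3/2}\rho^s$.

Next let $t=t_0+j$ with $0\le j<s$. The event $\{U_t=\{u\},\ U_{t+1}=\emptyset\}$ has probability $\Pr[U_t=\{u\}]/d$. Given this event, \eqref{eq:release} shows that $B_{t+1}$ has relative entropy at most $h_t(\{u\})+\Gamma$ with respect to $\mu$. Apply Proposition~\ref{prop:tv} to the remaining $s-j-1$ steps, and sum over $u$. As $\Pr[U_t\ne\emptyset]\le d\rho^t$, the contribution is at most
\[
4\sigma^{3/2}\rho^{s-j-1}\cdot\frac{H_t+2\Gamma d\rho^t}d\le\frac{12A\sigma^{5/2}\rho^s}{d-1}.
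\]
The sum over $j$ is at most $12A\sigma^{7/2}\rho^s$.

The remaining event $U_{t_0+s}\ne\emptyset$ has probability at most $d\rho^{t_0+s}\le\rho^s$. Adding the three contributions proves the first claim.

For the second claim, let $L=\log(1/\eps)>1$ and $s=\lceil\kappa(L+\frac72\log L+c)\rceil$ with $c\ge0$. Then $\sigma\le(11+2c)L$. The distance is therefore at most $21A(11+2c)^{7/2}e^{-c}\eps$, which is at most $\eps$ once $c$ is large in terms of $A$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:finish} with $\Gamma=d$ and $t_0=\lceil2\kappa\log d\rceil$. Its hypotheses hold with $A=O(1)$, by Lemma~\ref{lem:cost} and Proposition~\ref{prop:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
By Lemma~\ref{lem:cost}, all costs are at most $\Gamma=\min\{d,\log(3\alpha d)\}$. Let
\[ t_0=\big\lceil\kappa\log\big(d\,\Gamma\log(3d)\big)\big\rceil. \]
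Then $t_0=O(d\log(3d))$ and $d\Gamma\rho^{t_0}\le1/\log(3d)\le1$. By \eqref{eq:crude}, $H_{t_0}\le\Gamma t_0\rho^{t_0-1}=O(1)$. Now apply Proposition~\ref{prop:finish}.
\end{proof}

\section{Distributions That Mix Slowly}\label{sec:lower}

We first record the coupon collector bound. Recall that the distance from $\mu$ is nonincreasing in time.

\begin{lemma}\label{lem:partition}
For $d\ge2$ and $0<\eps\le1/4$, the uniform distribution on the bases of some partition matroid of rank $d$ has $t_\tau(\eps)\ge\kappa\log(d/(2\eps))$ for every $\tau$.
\end{lemma}

\begin{proof}
Take $d$ blocks, each with more than $3d/\eps$ elements, and let a basis consist of one element from each block. A random basis meets $\tau$ with probability less than $\eps/3$. At time $t=\lfloor\kappa\log(d/(2\eps))\rfloor$ we have $d\rho^t\ge2\eps$. By Fact~\ref{fact:survive}, $B_t$ meets $\tau$ with probability at least $2\eps/(1+2\eps)\ge4\eps/3$.
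\end{proof}

\subsection{The Construction}

Fix a convex $C^3$ function $\phi:\R\to\R$ with $\phi=0$ on $(-\infty,0]$ and $\phi'=1$ on $[1,\infty)$. Then $\phi\ge0$, $0\le\phi'\le1$, and $\phi''$ and $\phi'''$ are bounded.

Let $\theta\le10^{-3}$ be a small absolute constant, to be chosen in Lemma~\ref{lem:slc}. Let $s$ be an integer with
\begin{equation}\label{eq:s}
s_*\le s\le\theta^2d/140,
\end{equation}
where $s_*\ge\theta^{-2}$ is a sufficiently large constant depending only on $\theta$. Let $K\ge0$ be the largest integer with $2^Ks\le\theta^2d/140$. For $0\le k\le K$, set
\begin{align*}
s_k&=2^ks, & \theta_k&=\theta\cdot0.9^{\min\{k,K-k\}}, & a_k&=3\sum_{j<k}\theta_j,\\
r_k&=\theta_k^2s_k, & \sigma_k&=\theta_ks_k^2, & N_k&=\lceil4s_k/\theta_k^2\rceil.
\end{align*}
The number $\theta_k$ is the relative error that we allow at scale $k$. These errors are summable: $\sum_k\theta_k\le20\theta\le1/50$, and in particular $a_k\le1$.

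We need three more estimates. Since $\theta_k\ge\theta\cdot0.9^k$, we have $r_k\ge1$. Since $\theta_k\ge\theta\cdot0.9^{K-k}$ and $N_k\le5s_k/\theta_k^2$,
\begin{equation}\label{eq:capacity}
\sum_kN_k\le5\theta^{-2}s_K\sum_{i\ge0}1.62^{-i}\le\frac d{10}.
\end{equation}
Finally, if $s_*$ is large enough, then
\begin{equation}\label{eq:eta}
\eta:=\sum_kN_ke^{-\theta_kr_k}\le5\theta^{-2}s\sum_{k\ge0}3^k\exp(-\theta^3s\cdot1.4^k)\le e^{-\theta^3s/2}.
\end{equation}

The ground set consists of $2d$ \emph{background} elements and, for each $0\le k\le K$, of $N_k$ elements of \emph{type} $k$. For a subset $S$, let $x_k(S)$ be the number of its elements of type $k$, and let $x(S)=(x_0(S),\dots,x_K(S))$. On $\R^{K+1}$ define
\begin{align*}
V(x)&=\sum_{k=1}^Ka_k\sigma_k\,\phi\Big(\frac{r_kx_k-r_{k-1}x_{k-1}}{\sigma_k}\Big),\\
\Phi(x)&=V(x)+\sum_{k=0}^K\Big(\theta_kr_kx_k+\frac{\theta_k^5}{10}\,x_k^2\Big).
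\end{align*}
Our distribution on the $d$-subsets of the ground set is
\[ \mu(B)\propto e^{-\Phi(x(B))}. \]
The term $V$ lets each type attract the type below it. The linear terms make all types rare under $\mu$, and the quadratic terms ensure strong log-concavity.

\begin{lemma}\label{lem:slc}
If $\theta$ is a sufficiently small absolute constant, then $\mu$ is strongly log-concave.
\end{lemma}

\begin{proof}
In this proof, implied constants depend only on $\phi$. The function $V$ is convex, and $\partial_i\partial_jV=0$ when $|i-j|\ge2$. For consecutive indices, the values of each of $\theta_k,r_k,\sigma_k$ differ by bounded factors. Hence, for all $i,j,l$ and at every point,
\[
|\partial_i\partial_jV|=O(r_i^2/\sigma_i)=O(\theta_i^3),\qquad
|\partial_i\partial_j\partial_lV|=O(r_i^3/\sigma_i^2)=O(\theta_i^6/r_i)=O(\theta_i^6).
\]

Fix a set $S$ of size $d-2$, and let $x=x(S)$. With $\mathbf e_0,\dots,\mathbf e_K$ the standard basis vectors, put
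\begin{align*}
J_{ij}&=\Phi(x+\mathbf e_i+\mathbf e_j)-\Phi(x+\mathbf e_i)-\Phi(x+\mathbf e_j)+\Phi(x)\\
&=\int_0^1\!\!\int_0^1\partial_i\partial_j\Phi(x+p\,\mathbf e_i+q\,\mathbf e_j)\,dp\,dq,
\end{align*}
and $M_{ij}=1-e^{-J_{ij}}$. (Matrices of this form serve as a discrete curvature in \cite{CW}.) Both $J$ and $M$ are symmetric and tridiagonal. Since $J_{ij}=O(\theta_i^3)$, we have $M_{ij}=J_{ij}+O(\theta_i^6)$. The bound on third derivatives then gives
\[ M=\nabla^2V(x)+\mathrm{diag}\big(\theta_i^5/5\big)+F, \]
where $F$ is symmetric and tridiagonal with $F_{ij}=O(\theta_i^6)$. For small $\theta$, the sum of the last two matrices is diagonally dominant with positive diagonal. So $M\succcurlyeq0$.

For elements $a,b\notin S$, let $\widetilde M_{ab}=M_{ij}$ if $a$ has type $i$ and $b$ has type $j$, and let $\widetilde M_{ab}=0$ if either one is a background element. Then $\widetilde M\succcurlyeq0$ and $\widetilde M_{aa}<1$. With $w_a=e^{-\Phi(x(S+a))}$, there is a constant $c>0$ such that
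\[ \mu(S+a+b)=c\,w_aw_b\,(1-\widetilde M_{ab})\qquad\text{for }a\ne b. \]
The matrix on the right is at most $c\,ww^\intercal$ in the Loewner order. Replacing its positive diagonal by zero only decreases it. So the matrix in Theorem~\ref{thm:criterion} has at most one positive eigenvalue.
\end{proof}

\begin{lemma}\label{lem:equilibrium}
A set $B\sim\mu$ contains a non-background element with probability at most $e^\eta-1$.
\end{lemma}

\begin{proof}
We have $\Phi(0)=0$, and $\Phi(x)\ge\sum_k\theta_kr_kx_k$ for all $x$. So the sets of background elements have total weight $\binom{2d}d$. A nonempty set $Y$ of non-background elements can be completed by background elements in $\binom{2d}{d-|Y|}\le\binom{2d}d$ ways. Summing over $Y$, the probability is at most $\prod_k(1+e^{-\theta_kr_k})^{N_k}-1\le e^\eta-1$.
\end{proof}

\subsection{Passing From One Type to the Next}

Write $y_k(t)=r_kx_k(B_t)$, and let $\Delta=\lfloor\kappa\log4\rfloor$. Then $\rho^\Delta\ge1/4$. Since $d$ is large by \eqref{eq:s}, we also have $d\le\Delta\le2d$.

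\begin{lemma}\label{lem:stage}
Let $0\le k<K$ and $1/2\le c\le1$. Start the walk at any state with $y_{k+1}(0)\ge c\,s_{k+1}^2$. Then $y_k(\Delta)\ge(c-13\theta_k)s_k^2$, except with probability at most
\[ \frac{21}{s_k}+12N_ke^{-\theta_kr_k}+e^{-d/6}. \]
\end{lemma}

\begin{proof}
Let $\ell(t)=c\,s_{k+1}^2\rho^t$. For $t\le\Delta$ we have $c\,s_k^2\le\ell(t)\le4s_k^2$. Define the stopping times
\[
t'=\min\{t:y_{k+1}(t)<(1-\theta_k)\ell(t)\},\qquad
t''=\min\{t:y_k(t)\ge(1-12\theta_k)\ell(t)\},
\]
and let $\zeta=\min\{t',t'',\Delta\}$.

\medskip\noindent\emph{Type $k+1$ decays slowly.}
Initially there are at least $s_{k+1}^2/(2r_{k+1})=s_k/\theta_{k+1}^2$ elements of type $k+1$. Applying Fact~\ref{fact:survive} to all of them gives
\begin{equation}\label{eq:tprime}
\Pr[t'\le\Delta]\le\frac{4\theta_{k+1}^2}{\theta_k^2s_k}\le\frac5{s_k}.
\end{equation}

\medskip\noindent\emph{Type $k$ is favored before time $\zeta$.}
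Let $t<\zeta$. Then $y_{k+1}(t)-y_k(t)\ge11\theta_k\ell(t)\ge5.5\,\theta_ks_k^2$. On the other hand, $\sigma_{k+1}\le4.5\,\theta_ks_k^2$ and $r_k+r_{k+1}\le\theta_ks_k^2$. So, whichever element is dropped from $B_t$, the count vector $x$ of the remaining set satisfies
\[ r_{k+1}x_{k+1}-r_k(x_k+1)\ge\sigma_{k+1}. \]
Also $x_k<4s_k^2/r_k\le N_k$, so some element of type $k$ is available for insertion.

Now increase $x_k$ by one. The term of $V$ with index $k+1$ changes by exactly $-a_{k+1}r_k$. The term with index $k$, if there is one, increases by at most $a_kr_k$. The quadratic term of $\Phi$ increases by at most $\theta_k^5N_k/5\le\theta_kr_k$. Including the linear term,
\[ \Phi(x+\mathbf e_k)-\Phi(x)\le(a_k-a_{k+1}+2\theta_k)\,r_k=-\theta_kr_k. \]
Inserting a background element leaves $\Phi$ unchanged, and there are at most $2d$ of them. Thus, at this step, inserting an element of type $k$ is at least $e^{\theta_kr_k}/(2d)$ times as likely as inserting a background element.

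\medskip\noindent\emph{Type $k$ catches up.}
Let $I$ and $I_0$ count the insertions of type $k$ and of background elements in the first $\zeta$ steps. By the previous paragraph, $\E I\ge e^{\theta_kr_k}\,\E I_0/(2d)$. The count $I$ is at most $N_k$ plus the number of times an element of type $k$ is dropped in the first $\Delta$ steps. So $\E I\le N_k+\Delta N_k/d\le3N_k$, and Markov's inequality gives
\[ \Pr[I_0\ge d/2]\le12N_ke^{-\theta_kr_k}. \]

By \eqref{eq:capacity}, every state has between $0.9d$ and $d$ background elements. Each step therefore drops a background element with conditional probability at least $0.9$. By Hoeffding's inequality and $\Delta\ge d$, this happens at least $0.6d$ times in the first $\Delta$ steps, except with probability $e^{-d/6}$. When it does, at least $0.6d-0.1d=d/2$ of these steps insert a background element. Hence
\begin{equation}\label{eq:zeta}
\Pr[\zeta=\Delta]\le12N_ke^{-\theta_kr_k}+e^{-d/6}.
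\end{equation}
Outside the events in \eqref{eq:tprime} and \eqref{eq:zeta}, we have $t''<\Delta$.

\medskip\noindent\emph{Type $k$ decays slowly.}
If $t''<\Delta$, then at time $t''$ there are at least $s_k^2/(4r_k)=s_k/(4\theta_k^2)$ elements of type $k$. Apply the strong Markov property and Fact~\ref{fact:survive} to all of them. Except with probability $16/s_k$,
\[
y_k(\Delta)\ge(1-\theta_k)\rho^{\Delta-t''}y_k(t'')\ge(1-13\theta_k)\ell(\Delta)\ge(c-13\theta_k)s_k^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $L=\log(1/\eps)$ and $s=\lceil C_0L\rceil$. Here $C_0$ is an absolute constant, large enough that $s\ge s_*$ and $\exp(e^{-\theta^3s/2})-1\le\eps/10$.

If $s>\theta^2d/140$, then $\log d\le\log L+O(1)$, and the desired bound follows from Lemma~\ref{lem:partition}. So assume \eqref{eq:s}, and let $\mu$ be the distribution constructed above. By \eqref{eq:eta} and Lemma~\ref{lem:equilibrium}, it gives probability at most $\eps/10$ to the sets containing an element of type $0$.

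Let $\tau$ consist of all $N_K$ elements of type $K$, together with $d-N_K$ background elements. Then $y_K(0)\ge s_K^2$. Apply Lemma~\ref{lem:stage} successively for $k=K-1,\dots,0$, starting with $c=1$. Since $13\sum_k\theta_k<1/2$, the constant $c$ stays above $1/2$. Since $K\le\log_2d$ and $d\ge s\ge s_*$, the total failure probability is at most
\[ \frac{42}s+12\eta+Ke^{-d/6}\le\frac1{10} \]
when $s_*$ is large enough. So with probability at least $0.9$, the state at time $K\Delta$ has at least $s^2/(2r_0)\ge s$ elements of type $0$.

Run the walk for $t=\lfloor\kappa\log(s/(2\eps))\rfloor$ further steps, so that $s\rho^t\ge2\eps$. By Fact~\ref{fact:survive}, the final state contains an element of type $0$ with probability at least $0.9\cdot4\eps/3=1.2\eps$. Its distance from $\mu$ is then at least $1.1\eps$. Therefore
\[
t_\tau(\eps)>K\Delta+t\ge2\kappa\log\frac{s_K}s+\kappa\log\frac s{2\eps}-K-1.
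\]
By the maximality of $K$, we have $s_K>\theta^2d/280$. As $K+1=O(\kappa)$ and $\log s=\log L+O(1)$, the right side is at least $\kappa(\log(d^2/\eps)-\log L-O(1))$.
\end{proof}

\subsection{The Dependence on the Accuracy}

We close by showing that the upper bound in Theorem~\ref{thm:main} needs a term of order $\log\log(1/\eps)$.

\begin{proposition}\label{prop:loglog}
For all integers $t\ge d\ge2$, there are a $d$-homogeneous strongly log-concave $\mu$ and a state $\tau$ with
\[ \TV{P^t(\tau,\cdot)-\mu}\ge\frac17\sqrt{t/d}\;\rho^t. \]
Hence, for fixed $d$ and $\eps\to0$, we have $T(d,\eps)\ge\kappa\big(\log\frac1\eps+\frac12\log\log\frac1\eps\big)-O_d(1)$.
\end{proposition}

\begin{proof}
Let $\delta=\sqrt{(d-1)/t}<1$. Take two \emph{special} elements with $v_i=1/2$, a further $N$ elements with $v_i=\delta$, and $N$ elements with $v_i=-\delta$. Let $S$ be a set of $d-2$ additional elements, and put $\mu(S+i+j)\propto1-v_iv_j$ for distinct $i,j\notin S$. The generating polynomial is a monomial times a quadratic in the other variables. The Hessian of the quadratic is at most a positive multiple of $\bone\bone^\intercal$ in the Loewner order, so the quadratic is log-concave at $\bone$. Every nonzero derivative of $g_\mu$ is thus a product of factors that are log-concave at $\bone$, and $\mu$ is strongly log-concave.

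Let $f(B)=\sum_{i\in B\setminus S}v_i$, and let $g(B)$ be the same sum over the special elements of $B$ only. Keep $d$ and $t$ fixed, and let $N\to\infty$. An element inserted into $S+j$ is special with probability $o(1)$, and its expected $v$-value is $-\delta^2v_j+o(1)$. Hence, uniformly over states,
\[
Pf=\Big(1-\frac{1+\delta^2}d\Big)f+o(1)=\rho\Big(1-\frac1t\Big)f+o(1),\qquad Pg=\rho g+o(1).
\]
By stationarity, $\E_\mu f$ and $\E_\mu g$ are both $o(1)$.

Let $\tau$ contain both special elements, so that $f(\tau)=g(\tau)=1$. Then $P^t(g-f)(\tau)\ge(1-1/e)\rho^t-o(1)$. Since $|g-f|\le2\delta$, the total variation distance is at least $(1-1/e)\rho^t/(4\delta)-o(1)$. This proves the first claim, because $(1-1/e)/4>1/7$. For the second, take $t=\lfloor\kappa(\log\frac1\eps+\frac12\log\log\frac1\eps-c)\rfloor$ with $c$ a large constant.
\end{proof}

\end{document}
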